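\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathbb{R}^N}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title[Compactness for mixed local-nonlocal Brezis-Nirenberg problems]{Compactness for mixed local-nonlocal Brezis-Nirenberg problems: a short proof without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

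\begin{abstract}
We give a short proof of the compactness theorem of Bhakta, Biswas and Das for
\[
-\Delta u+(-\Delta)^s u=\la|u|^{p-2}u+|u|^{p_n-2}u\ \text{ in }\Om,\qquad u=0\ \text{ in }\RR\setminus\Om,
\]
where $N\ge3$, $s\in(0,1)$, $\la>0$, $\max\{2^*-1,\,2+\frac{4s}{N-2}\}<p<2^*$, and $p_n\in[p,2^*]$ tends to $2^*$: every sequence of solutions that is bounded in the energy space has a strongly convergent subsequence. We show that the solutions obey a reverse H\"older inequality at all small scales, and turn it into an $L^\infty$ bound by a scalar recursion. The proof uses no bubble decomposition, extension problem, Harnack inequality or boundary regularity theory. It applies to Lipschitz domains, and it removes the assumption $s>\frac12$ in dimension three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\RR$ be a bounded Lipschitz domain, $N\ge3$, $s\in(0,1)$ and $\la>0$. For exponents $2<p\le q\le 2^*:=\frac{2N}{N-2}$, we study the problem
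\begin{equation}\tag{$\PP_q$}\label{Pq}
\begin{cases}
-\Delta u+(-\Delta)^su=f_q(u):=\la|u|^{p-2}u+|u|^{q-2}u&\text{in }\Om,\\
u=0&\text{in }\RR\setminus\Om.
\end{cases}
\end{equation}
The case $q=2^*$ is the mixed local-nonlocal Brezis-Nirenberg problem with a superlinear perturbation. Solutions are allowed to change sign.

\subsection{Main results}
Let $X_0(\Om)$ be the space of functions in $H^1_0(\Om)$, extended by zero to $\RR$. We give it the inner product
\[
\langle u,v\rangle:=\int_{\RR}\nabla u\cdot\nabla v\dd x+\A(u,v),\qquad
\A(u,v):=\iint_{\R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\dd x\dd y,
\]
whose norm $\rho(u):=\langle u,u\rangle^{1/2}$ is equivalent to $\|\nabla u\|_2$. A \emph{solution} of \eqref{Pq} is a function $u\in X_0(\Om)$ such that
\begin{equation}\label{weak}
\langle u,v\rangle=\int_\Om f_q(u)\,v\dd x\qquad\text{for all }v\in X_0(\Om).
\end{equation}
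A positive normalizing factor in front of $\A$ would only change the constants below.

\begin{theorem}[Compactness]\label{main}
Let $\Om\subset\RR$ be a bounded Lipschitz domain, $N\ge3$, $s\in(0,1)$, $\la>0$, and
\begin{equation}\tag{$A_p$}\label{Ap}
\max\Big\{2^*-1,\ 2+\frac{4s}{N-2}\Big\}<p<2^*.
\end{equation}
Suppose that $p_n\in[p,2^*]$, that $p_n\to2^*$, and that $u_n$ is a solution of $(\PP_{p_n})$ with $\sup_n\rho(u_n)<\infty$. Then a subsequence of $\{u_n\}$ is bounded in $L^\infty(\Om)$ and converges in $X_0(\Om)$ to a solution of $(\PP_{2^*})$.
\end{theorem}

\begin{remark}
We have $2+\frac{4s}{N-2}>2^*-1$ exactly when $N>6-4s$. So \eqref{Ap} is the range of Bhakta, Biswas and Das, and Theorem~\ref{main} contains their main result \cite[Theorem~1.1]{BBD}. They assume in addition that $\Om$ is smooth, and that $s>\frac12$ when $N=3$.
\end{remark}

\begin{remark}
As noted in \cite{BBD}, the limit is nonzero if all the $u_n$ are. Indeed, \eqref{weak} gives $\rho(u_n)^2\le C\rho(u_n)^p+C\rho(u_n)^{2^*}$, which keeps $\rho(u_n)$ away from zero.
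\end{remark}

\subsection{Literature review}
The study of $-\Delta u=\la|u|^{p-2}u+|u|^{2^*-2}u$ goes back to Brezis and Nirenberg \cite{BrNi}. For $p=2$ and $N\ge7$, Devillanova and Solimini \cite{DeSo} proved that solutions of bounded energy of the subcritical approximations are uniformly bounded, and deduced that the critical problem has infinitely many solutions. Schechter and Zou \cite{ScZo} used this bound to obtain infinitely many sign-changing solutions. The method of \cite{DeSo} was carried over to the $p$-Laplacian in \cite{CaPeYa} and to the spectral fractional Laplacian in \cite{YaYaYu}. Carletti and Premoselli \cite{CaPr} treat polyharmonic operators by a different method, based on a pointwise description of blowing-up solutions.

For $-\Delta+(-\Delta)^s$, positive solutions of the critical problem were found by Biagi, Dipierro, Valdinoci and Vecchi \cite{BDVV}. The compactness theorem and the range \eqref{Ap} are due to Bhakta, Biswas and Das \cite{BBD}, and theirs is the only earlier proof that we know. They also combine the theorem with \cite{ScZo} to produce infinitely many sign-changing solutions. We do not revisit that application.

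\subsection{Difficulties and Strategies}
The proofs in \cite{DeSo,BBD} decompose $u_n$ into its weak limit and finitely many bubbles, as in \cite{St}, and single out the bubble that concentrates most slowly. They estimate $u_n$ on a \emph{safe region} around it, by means of norms adapted to its scale, and reach a contradiction through a local Pohozaev identity. For the mixed operator, \cite{BBD} also needs the Caffarelli-Silvestre extension, a Moser iteration for the extended problem, a weak Harnack inequality, Wolff potential estimates and $C^{1,\alpha}$ regularity up to the boundary.

We work instead with one solution $u$ and an arbitrary small radius $r$. Let $M_r(g)$ be the largest average of $|g|$ at scale $r$, the supremum being taken over all centres. The argument has three steps.
\begin{enumerate}
\item A local Pohozaev inequality gives the reverse H\"older inequality
\[
M_r(|u|^p)\le Cr^{-2}M_r(u)^2 .
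\]
The supremum over centres takes care of the nonlocal tails. The local fractional energy is absorbed by the left side; this is where $p>2+\frac{4s}{N-2}$ is needed.
\item Since $p>2^*-1$, this inequality controls the averages of $f_q(u)$. Kato's inequality then shows that $m(r)=1+M_r(u)$ satisfies
\[
m(r/2)\le m(r)+Cr^\gamma m(r)^2\qquad\text{for some }\gamma>0.
\]
Hence $u$ is bounded as soon as $r^\gamma m(r)$ is small at a single scale.
\item The weak limit of $\{u_n\}$ satisfies this smallness condition at some scale. By $L^1$ convergence, so does $u_n$ for large $n$.
\end{enumerate}

Our contribution is the inequality in (1) and its use in (2), which together replace the blow-up analysis. The tools are known. From \cite{DeSo} we take the use of a local Pohozaev identity with errors in a safe annulus, the exterior centre of dilation near $\partial\Om$, and the control of averages of $|u|$ through its subsolution property. We obtain the Pohozaev inequality without boundary regularity by a one-sided variation, following Ros-Oton and Serra \cite{RoSe}; see \cite{DFW} for fractional identities with general vector fields. Lemma~\ref{cacc} is the convexity argument of Kato \cite{Ka} and of C\'ordoba and C\'ordoba \cite{CoCo}. The interpolation in Lemma~\ref{safe} is a local form of Nash's inequality \cite{Na}, and Lemma~\ref{BK} is the argument of Brezis and Kato \cite{BrKa}. Step (3) is the usual way of applying an $\varepsilon$-regularity criterion. An induction over dyadic scales, based on Pohozaev identities on good annuli and started from a regular limit, also appears in the preprint \cite{Morse} on finite Morse index bounds.

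\subsection{Outline and Notation}
Section~\ref{prelim} introduces the averages $M_r$ and tests the equation in two ways. Section~\ref{compact} proves the reverse H\"older inequality and Theorem~\ref{main}. Appendix~\ref{app} recalls why a single solution lies in every $L^a$ with $a<\infty$. The following conventions apply throughout.
\begin{enumerate}[(i)]
\item We assume \eqref{Ap} and $q\in[p,2^*]$. We write $f=f_q$ and $F(t)=\frac\la p|t|^p+\frac1q|t|^q$, so that
\begin{equation}\label{growth}
0\le F(t)\le tf(t)\le(\la+1)\big(t^2+|t|^{2^*}\big).
\end{equation}
\item Integrals with no domain indicated are over $\RR$, and $\mathrm{d}\mu:=|x-y|^{-N-2s}\dd x\dd y$.
\item We set $\delta_hv:=v(\cdot+h)-v$ and $T_tv:=\max\{-t,\min\{v,t\}\}$, with $T_\infty v:=v$.
\item $S$ is the constant in the Sobolev inequality $S\|v\|_{2^*}^2\le\|\nabla v\|_2^2$.
\item Constants $C$ depend only on $N,s,p,\la,\Om$ and, in Section~\ref{compact}, on the bound $\Lambda$ in \eqref{energy}. In particular they do not depend on $u$, $q$ or $r$. A subscript marks any further dependence.
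\end{enumerate}

\section{Preliminary}\label{prelim}

\subsection{Uniformly local averages}
Fix a radial function $0\le\phi\in C_c^\infty(B_1)$ with $\int\phi=1$ and $\phi(0)>0$. Put $\phi_r:=r^{-N}\phi(\cdot/r)$ and
\[
M_r(g):=\sup_{z\in\RR}\,(\phi_r*|g|)(z),\qquad g\in L^1(\RR).
\]
This is a translation invariant norm, monotone in $|g|$. H\"older's inequality gives
\begin{equation}\label{holder}
M_r(g)\le M_r(|g|^a)^{1/a}\le Cr^{-N/a}\|g\|_a\qquad(1\le a<\infty).
\end{equation}
Since $\phi$ is bounded, and bounded below near the origin, a covering argument gives
\begin{equation}\label{cover}
C^{-1}r^NM_r(g)\le\sup_{z\in\RR}\int_{B_{Kr}(z)}|g|\le C_Kr^NM_r(g)\qquad(K\ge1).
\end{equation}
For $v\in H^1(\RR)$ we have, almost everywhere,
\[
|\delta_hv|^2\le|h|^2\int_0^1|\nabla v(\cdot+\theta h)|^2\dd\theta,\qquad
v^2\le2(\phi_r*v)^2+2\int\phi_r(h)|\delta_hv|^2\dd h.
\]
Therefore, by translation invariance,
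\begin{gather}
M_r(|\delta_hv|^2)\le\min\big\{|h|^2M_r(|\nabla v|^2),\ 4M_r(v^2)\big\},\label{diff}\\
M_r(v^2)\le2M_r(v)^2+2\sup_{|h|\le r}M_r(|\delta_hv|^2).\label{poinc}
\end{gather}

\subsection{Caccioppoli and Kato inequalities}
In the next two lemmas $z\in\RR$ is arbitrary, and the cut-off function need not vanish on $\partial\Om$.

\begin{lemma}\label{cacc}
Let $u$ solve \eqref{Pq}, let $r>0$ and $K\ge1$, and let $0\le\eta\in C_c^\infty(B_{Kr}(z))$ satisfy $\eta+r^2|D^2\eta|\le K$. Then, for $0<t\le\infty$,
\begin{align}
\int\eta|\nabla T_tu|^2&\le\int\eta f(u)T_tu+\int u^2|\Delta\eta|+C_Kr^{N-2s}M_r(u^2),\label{cacc1}\\
-\int|u|\Delta\eta&\le\int\eta|f(u)|+C_Kr^{N-2s}M_r(u).\label{kato}
\end{align}
\end{lemma}

\begin{proof}
Let $t<\infty$, and let $j$ be the convex Lipschitz function with $j(0)=0$ and $j'=T_t$. For $a,b\in\R$ we have $j'(a)(a-b)\ge j(a)-j(b)\ge j'(b)(a-b)$. Hence
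\[
(a-b)\big(\alpha j'(a)-\beta j'(b)\big)\ge\big(j(a)-j(b)\big)(\alpha-\beta)\qquad\text{for }\alpha,\beta\ge0,
\]
and so $\A(u,\eta T_tu)\ge\A(j(u),\eta)$. The function $2\eta-\eta(\cdot+h)-\eta(\cdot-h)$ is supported in three balls of radius $Kr$ and is bounded by $C_K\min\{1,|h|^2/r^2\}$. Thus \eqref{cover} gives
\[
|\A(j(u),\eta)|=\bigg|\iint j(u(x))\,\frac{2\eta(x)-\eta(x+h)-\eta(x-h)}{|h|^{N+2s}}\dd x\dd h\bigg|\le C_Kr^{N-2s}M_r(j(u)).
\]
Also $\nabla u\cdot\nabla(\eta T_tu)=\eta|\nabla T_tu|^2+\nabla j(u)\cdot\nabla\eta$. Taking $v=\eta T_tu$ in \eqref{weak}, we obtain
\[
\int\eta|\nabla T_tu|^2-\int j(u)\Delta\eta\le\int\eta f(u)T_tu+C_Kr^{N-2s}M_r(j(u)).
\]
Since $0\le j(u)\le u^2$, this proves \eqref{cacc1} for $t<\infty$, and monotone convergence gives the case $t=\infty$. For \eqref{kato}, drop the first term, divide by $t$ and let $t\to0$, using $0\le j(u)/t\le|u|$ and $j(u)/t\to|u|$.
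\end{proof}

\subsection{A local Pohozaev inequality}
As $\Om$ is a bounded Lipschitz domain, there are $R_0,L>0$ with the following property. If a ball $B$ of radius at most $R_0$ meets $\partial\Om$, then after a rotation $\Om\cap B=\{x\in B:x_N>\ell(x')\}$ for some $L$-Lipschitz function $\ell$.

\begin{lemma}\label{poho}
Let $u$ solve \eqref{Pq}, let $B=B_R(z)$ with $R\le R_0$, and let $0\le\eta\in C_c^\infty(B)$ satisfy $\eta+R|\nabla\eta|\le K$. Then
\[
\int\eta\Big(NF(u)-\frac{N-2}2|\nabla u|^2\Big)\le C_K\int_{\{\nabla\eta\ne0\}}\big(|\nabla u|^2+F(u)\big)+C_K\iint_{B\times\RR}|u(x)-u(y)|^2\dd\mu.
\]
\end{lemma}

\begin{proof}
Set $X(x):=\eta(x)(x-x_0)$, where $x_0:=z$ if $B\cap\partial\Om=\emptyset$, and otherwise $x_0:=z-(1+L)Re_N$ in the coordinates above. Then
\begin{equation}\label{DX}
DX=\eta I+(x-x_0)\otimes\nabla\eta,\qquad|x-x_0|\,|\nabla\eta|\le(2+L)K.
\end{equation}
For small $\tau>0$, the map $\Phi_\tau:=\mathrm{id}+\tau X$ is a diffeomorphism of $\RR$. It fixes every point outside $B$, so it maps $B$ onto itself. Moreover $\Phi_\tau(\Om)\subset\Om$. This is clear if $B\cap\partial\Om=\emptyset$. In the other case $X_N\ge L|X'|$, so $\Phi_\tau$ does not decrease $x_N-\ell(x')$. Hence $u_\tau:=u\circ\Phi_\tau^{-1}$ belongs to $X_0(\Om)$, and \eqref{weak} gives
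\begin{equation}\label{convex}
\int f(u)(u_\tau-u)=\langle u,u_\tau-u\rangle\le\tfrac12\big(\rho(u_\tau)^2-\rho(u)^2\big).
\end{equation}

We expand both sides as $\tau\to0^+$. Since $u\in H^1(\RR)$, we have $(u_\tau-u)/\tau\to-X\cdot\nabla u$ in $L^2$. By Lemma~\ref{BK}, $f(u)\in L^2$, and so $F(u)\in W^{1,1}(\RR)$. Thus
\[
\frac1\tau\int f(u)(u_\tau-u)\to-\int X\cdot\nabla F(u)=\int F(u)\dv X.
\]
With $J_\tau:=\det D\Phi_\tau$, a change of variables gives
\begin{align*}
\int|\nabla u_\tau|^2&=\int|(D\Phi_\tau)^{-T}\nabla u|^2J_\tau
=\int|\nabla u|^2+\tau\int\big(|\nabla u|^2\dv X-2\nabla u\cdot DX\,\nabla u\big)+O(\tau^2),\\
\A(u_\tau,u_\tau)&=\iint|u(x)-u(y)|^2\,k_\tau(x,y)\dd\mu,\qquad
k_\tau(x,y):=\frac{J_\tau(x)J_\tau(y)\,|x-y|^{N+2s}}{|\Phi_\tau(x)-\Phi_\tau(y)|^{N+2s}}.
\end{align*}
By \eqref{DX}, $X$ is $C_K$-Lipschitz, so $k_\tau\le1+C_K\tau$. Also $k_\tau(x,y)=1$ if $x,y\notin B$. Dividing \eqref{convex} by $\tau$ and letting $\tau\to0^+$, we get
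\[
\int\Big(F(u)\dv X-\tfrac12|\nabla u|^2\dv X+\nabla u\cdot DX\,\nabla u\Big)\le C_K\iint_{B\times\RR}|u(x)-u(y)|^2\dd\mu.
\]
Inserting \eqref{DX} proves the lemma.
\end{proof}

\section{Compactness}\label{compact}

Fix $\Lambda>0$. Until the proof of Theorem~\ref{main}, $u$ is a solution of \eqref{Pq}, for some $q\in[p,2^*]$, with
\begin{equation}\label{energy}
\int|u|^{2^*}\le\Lambda.
\end{equation}
For $r\in(0,1]$ we consider the finite quantities
\[
P:=M_r(|u|^p),\qquad Q:=r^{-2}M_r(u)^2+r^{-2s}M_r(u^2).
\]

\subsection{Safe regions}
Fix an integer $k$ with $(\la+1)(\Lambda/k)^{2/N}\le S/4$, and let $z\in\RR$. By \eqref{energy}, one of the $k$ disjoint annuli
\[
\{3ir<|x-z|<(3i+3)r\},\qquad i=0,\dots,k-1,
\]
which we call $A'$, satisfies $\int_{A'}|u|^{2^*}\le\Lambda/k$. The \emph{safe region} at $z$ is its middle third,
\[
A:=\{(3i+1)r\le|x-z|\le(3i+2)r\}.
\]

\begin{lemma}\label{safe}
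For every $z\in\RR$ and $r\in(0,1]$,
\[
\int_A\big(|\nabla u|^2+uf(u)+r^{-2}u^2\big)\le Cr^NQ.
\]
\end{lemma}

\begin{proof}
Choose $\psi\in C_c^\infty(A')$ with $0\le\psi\le1$, $\psi=1$ on $A$ and $r|\nabla\psi|+r^2|D^2\psi|\le C$. Put
\[
\zeta:=\psi^{\frac{N+2}2},\qquad Y:=\|\zeta u\|_{2^*}^2,\qquad Z:=r^{-2}\int\psi^Nu^2,
\]
and note that $\zeta^2+|\nabla\zeta|^2+|\Delta(\zeta^2)|\le Cr^{-2}\psi^N$. By \eqref{growth}, H\"older's inequality and the choice of $k$,
\begin{equation}\label{s1}
\int\zeta^2uf(u)\le\frac S4Y+CZ.
\end{equation}
So \eqref{cacc1}, with $\eta=\zeta^2$ and $t=\infty$, gives
\begin{equation}\label{s2}
\int\zeta^2|\nabla u|^2\le\frac S4Y+CZ+Cr^NQ.
\end{equation}
The Sobolev inequality gives $SY\le2\int\zeta^2|\nabla u|^2+CZ$, and therefore $Y\le CZ+Cr^NQ$. On the other hand, $\psi^Nu^2=|\zeta u|^{\frac{2N}{N+2}}|u|^{\frac4{N+2}}$. H\"older's inequality and \eqref{cover} yield
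\[
Z\le r^{-2}\,Y^{\frac N{N+2}}\Big(\int_{A'}|u|\Big)^{\frac4{N+2}}\le CY^{\frac N{N+2}}\big(r^{N-2}M_r(u)^2\big)^{\frac2{N+2}}\le CY^{\frac N{N+2}}(r^NQ)^{\frac2{N+2}}.
\]
By Young's inequality, $Y+Z\le Cr^NQ$. Together with \eqref{s1} and \eqref{s2}, this proves the lemma.
\end{proof}

Let $\eta_z$ be a smooth function with $0\le\eta_z\le1$ and $r|\nabla\eta_z|+r^2|D^2\eta_z|\le C$, which equals $1$ on $B_{(3i+1)r}(z)$ and $0$ outside $B_{(3i+2)r}(z)$. Its derivatives are supported in $A$. Hence \eqref{cacc1} and Lemma~\ref{safe} give
\begin{equation}\label{inner}
\int\eta_z|\nabla T_tu|^2\le\int\eta_zf(u)T_tu+Cr^NQ\qquad(0<t\le\infty).
\end{equation}

\subsection{A reverse H\"older inequality}
Set $\sigma:=\frac{(N-2)(p-2)}4$. The inequalities $2+\frac{4s}{N-2}<p<2^*$ say precisely that $s<\sigma<1$. We first show that $P+Q$ controls differences of order $\sigma$.

\begin{lemma}\label{besov}
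For $r\in(0,1]$ and $0<|h|\le1$, we have $M_r(|\delta_hu|^2)\le C|h|^{2\sigma}(P+Q)$.
\end{lemma}

\begin{proof}
Let $t\ge1$. Since $0\le q-p\le2^*-p<1$, we have $|T_tu|\le t^{q-p}|u|^{1-(q-p)}$. Hence
\[
f(u)T_tu\le(\la+1)\,t^{2^*-p}|u|^p.
\]
Insert this into \eqref{inner} and take the supremum over $z$. As $\eta_z=1$ on $B_r(z)$, \eqref{cover} gives
\[
M_r(|\nabla T_tu|^2)\le Ct^{2^*-p}P+CQ.
\]
Moreover $|u-T_tu|^2\le t^{2-p}|u|^p$. Applying \eqref{diff} to $T_tu$ and to $u-T_tu$, we find
\[
M_r(|\delta_hu|^2)\le C\big(|h|^2t^{2^*-p}+t^{2-p}\big)P+C|h|^2Q.
\]
Now take $t=|h|^{-\frac{N-2}2}$. Then $|h|^2t^{2^*-p}=t^{2-p}=|h|^{2\sigma}\ge|h|^2$.
\end{proof}

\begin{proposition}\label{reverse}
There is $r_0\in(0,1]$, depending only on $N,s,p,\la,\Om,\Lambda$, such that
\[
M_r(|u|^p)\le Cr^{-2}M_r(u)^2\qquad\text{for }0<r\le r_0.
\]
\end{proposition}

\begin{proof}
Let $r\le\min\{1,R_0/(3k)\}$ and $z\in\RR$. Since $p<2^*$ and $q\le2^*$,
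\[
NF(u)-\frac{N-2}2uf(u)\ge c|u|^p,\qquad c:=\la\Big(\frac Np-\frac N{2^*}\Big)>0.
\]
We use \eqref{inner} with $t=\infty$, and then Lemma~\ref{poho} with $R=3kr$ and $\eta=\eta_z$. The two error terms of that lemma are estimated by Lemma~\ref{safe} and by \eqref{cover}, respectively. This gives
\[
c\int_{B_r(z)}|u|^p\le\int\eta_z\Big(NF(u)-\frac{N-2}2|\nabla u|^2\Big)+Cr^NQ\le Cr^NQ+Cr^N\int\frac{M_r(|\delta_hu|^2)}{|h|^{N+2s}}\dd h.
\]
By \eqref{diff}, the region $|h|>r$ contributes at most $Cr^{-2s}M_r(u^2)\le CQ$ to the last integral. For $|h|\le r$ we use Lemma~\ref{besov} and $\sigma>s$. Taking the supremum over $z$, we obtain
\[
P\le CQ+Cr^{2(\sigma-s)}(P+Q).
\]
Next, \eqref{poinc} and Lemma~\ref{besov} give
\[
Q\le3r^{-2}M_r(u)^2+Cr^{2(\sigma-s)}(P+Q).
\]
Thus $P+Q\le Cr^{-2}M_r(u)^2+Cr^{2(\sigma-s)}(P+Q)$. For small $r$ the last term is absorbed by the left side.
\end{proof}

\subsection{Proof of the compactness result}
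We now show that one average at one scale controls the supremum. Put
\[
m(r):=1+M_r(u),\qquad\kappa:=\frac{2^*-1}p<1,\qquad\gamma:=2\min\{1-\kappa,\,1-s\}>0.
\]

\begin{proposition}\label{epsreg}
There is $\varepsilon_0>0$, depending only on $N,s,p,\la,\Om,\Lambda$, with the following property. If $r^\gamma m(r)\le\varepsilon_0$ for some $r\in(0,r_0]$, then $\|u\|_\infty\le2m(r)$.
\end{proposition}

\begin{proof}
Let $\chi$ be the Newtonian potential of $\phi_{1/2}-\phi$. It is smooth and radial, it tends to $0$ at infinity, and $-\Delta\chi=\phi_{1/2}-\phi$. By the divergence theorem,
\[
-|\partial B_R|\,\chi'(R)=\int_{B_R}(\phi_{1/2}-\phi)=\int_{B_{2R}\setminus B_R}\phi .
\]
The right side is nonnegative, and it vanishes for $R\ge1$. So $\chi\ge0$, and $\chi=0$ outside $B_1$.

For any $r\le r_0$ and $z\in\RR$, apply \eqref{kato} to $\eta=\chi((\cdot-z)/r)$, for which $-\Delta\eta=r^{N-2}(\phi_{r/2}-\phi_r)(\cdot-z)$. Taking the supremum over $z$ and using \eqref{cover}, we get
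\[
M_{r/2}(u)\le M_r(u)+Cr^2M_r(f(u))+Cr^{2-2s}M_r(u).
\]
Since $|f(u)|\le C(1+|u|^{2^*-1})$, \eqref{holder} and Proposition~\ref{reverse} give
\[
M_r(f(u))\le C+CM_r(|u|^p)^\kappa\le Cr^{-2\kappa}m(r)^2.
\]
Hence $m(r/2)\le m(r)\big(1+Cr^\gamma m(r)\big)$. As $\frac1{1+x}\ge1-x$ for $x\ge0$, it follows that
\[
\frac1{m(r/2)}\ge\frac1{m(r)}-Cr^\gamma\qquad\text{for all }r\le r_0.
\]
Summing over the radii $r,\frac r2,\frac r4,\dots$, we find a constant $C_0$ such that
\[
\frac1{m(2^{-l}r)}\ge\frac1{m(r)}-C_0r^\gamma\qquad\text{for all }l\ge1.
\]
Let $\varepsilon_0:=1/(2C_0)$. If $r^\gamma m(r)\le\varepsilon_0$, then $m(2^{-l}r)\le2m(r)$ for all $l$. The conclusion follows, because $\phi_{2^{-l}r}*|u|\to|u|$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\Lambda$ so that every $u_n$ satisfies \eqref{energy}. Along a subsequence, $u_n\to u$ weakly in $X_0(\Om)$, strongly in $L^1(\Om)$ and almost everywhere. The functions $f_{p_n}(u_n)$ are bounded in $L^{\frac{2N}{N+2}}(\Om)$ and converge to $f_{2^*}(u)$ almost everywhere, hence weakly in that space. So $u$ solves $(\PP_{2^*})$.

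By Lemma~\ref{BK}, $u\in L^a(\RR)$ for some $a>N/\gamma$. By \eqref{holder}, we can therefore fix $r\le r_0$ with
\[
r^\gamma\big(1+M_r(u)\big)<\varepsilon_0.
\]
Since $M_r(u_n-u)\le Cr^{-N}\|u_n-u\|_1\to0$, the same inequality holds for $u_n$ when $n$ is large. For these $n$, Proposition~\ref{epsreg} gives $\|u_n\|_\infty\le2\varepsilon_0r^{-\gamma}$. By dominated convergence,
\[
\rho(u_n)^2=\int_\Om u_nf_{p_n}(u_n)\to\int_\Om uf_{2^*}(u)=\rho(u)^2.
\]
Together with the weak convergence, this shows that $u_n\to u$ in $X_0(\Om)$.
\end{proof}

\begin{remark}
If the term $(-\Delta)^su$ is removed from \eqref{Pq}, then the last term of each inequality in Lemmas~\ref{cacc} and~\ref{poho} disappears. One can take $Q=r^{-2}M_r(u)^2$ and omit Lemma~\ref{besov}. The proof then needs only $p\ge2$ and $2^*-1<p<2^*$. For $p=2$ this means $N\ge7$, so the argument also gives the compactness theorem of Devillanova and Solimini \cite{DeSo}.
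\end{remark}

\appendix
\section{Integrability via the Brezis-Kato argument}\label{app}

The following lemma concerns a single solution. No uniform bound is claimed or used.

\begin{lemma}\label{BK}
Every solution $u$ of \eqref{Pq} belongs to $L^a(\RR)$ for all $a\in[1,\infty)$.
\end{lemma}

\begin{proof}
Fix $\beta\ge1$. For $t>0$ put $v:=u|T_tu|^{2\beta}$ and $w:=u|T_tu|^\beta$. Both belong to $X_0(\Om)$, and $|\nabla w|^2\le(1+\beta)\nabla u\cdot\nabla v$. Since $v$ is a nondecreasing function of $u$, we have $\A(u,v)\ge0$. So the Sobolev inequality, \eqref{weak} and \eqref{growth} give, for every $K\ge1$,
\[
\|w\|_{2^*}^2\le C_\beta\int_\Om\big(1+|u|^{2^*-2}\big)w^2\le2C_\beta K^{2^*+2\beta}|\Om|+2C_\beta\Big(\int_{\{|u|>K\}}|u|^{2^*}\Big)^{\frac2N}\|w\|_{2^*}^2.
\]
Choose $K$, independently of $t$, so large that the last term is at most $\frac12\|w\|_{2^*}^2$. Absorbing it and letting $t\to\infty$, we get $|u|^{1+\beta}\in L^{2^*}$. Since $\beta$ is arbitrary and $\Om$ is bounded, the lemma follows.
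\end{proof}

\end{document}
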